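\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{thmcake}{Theorem~\ref{thm:cake}}
\newtheorem*{thmtight}{Theorem~\ref{thm:tight}}
\newtheorem*{thmgoods}{Theorem~\ref{thm:goods}}
\newtheorem*{thmef}{Theorem~\ref{thm:ef1}}
\newcommand{\mms}{\mathsf{mms}}

\title{On Approximately Envy-Free Connected Allocations\\ on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graphical cake is a divisible resource spread along the edges of a connected graph. It has to be divided completely, and every agent has to receive a connected piece. Envy cannot always be avoided in this model. Yuen and Suksompong proved that the additive envy can be kept at most $\frac12$, and asked whether the multiplicative envy can be bounded by a constant for all graphs and all utility functions.

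We answer this question positively. Every graphical cake has a connected allocation in which no agent values another piece more than $3$ times her own. The same allocation has additive envy at most $\frac13$, which is optimal, and it can be found in polynomial time. The method also applies to indivisible goods placed on the vertices of a graph. For every connected graph, it determines up to an additive term of $2$ the best factor by which envy-freeness up to one good can be approximated.
\end{abstract}

\section{Introduction}

In the cake-cutting problem, which goes back to Steinhaus~\cite{steinhaus}, a divisible resource is shared among agents who may value its parts differently. One of the main fairness criteria is \emph{envy-freeness}: nobody should prefer the share of another agent to her own. If the cake is an interval, then there is an envy-free allocation in which every share is connected (Stromquist~\cite{stromquist}, Woodall~\cite{woodall}).

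Many resources, such as road, rail or cable networks, are not intervals. Bei et al.~\cite{bess} modeled them as \emph{graphical cakes}. Here the cake is the union of the edges of a connected graph, an edge may be cut at any point, and every share must be connected. As usual, utilities are additive and the whole cake is worth $1$ to each agent.

In this model envy may be unavoidable. Suppose that two agents share a star with three edges, each worth $\frac13$ to both of them. Then one agent gets at most $\frac13$ and the other at least $\frac23$. We therefore measure the envy. An allocation has \emph{envy ratio} at most $c$ if no agent values any share more than $c$ times her own. It has \emph{additive envy} at most $\delta$ if no agent values any share more than her own plus $\delta$. The best previous guarantees known to us are the following.

\begin{theorem}[Yuen and Suksompong~\cite{ys}]\label{thm:ys}
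Every graphical cake has a connected allocation with additive envy at most $\frac12$. For every $\varepsilon>0$, there is a connected allocation with envy ratio at most $3+\varepsilon$ if the graph is a star, and one with envy ratio at most $2+\varepsilon$ if all agents have the same utility function.
\end{theorem}

An additive bound says little when there are many agents, since it allows an agent to receive nothing. A bound on the envy ratio remains meaningful for any number of agents. Yuen and Suksompong left open whether such a bound holds in general.

\begin{question}[\cite{ys}]\label{q:main}
Is there a constant $c$ such that every graphical cake, with any set of agents, has a connected allocation with envy ratio at most $c$?
\end{question}

Theorem~\ref{thm:ys} and the example above also leave the optimal bound on the additive envy between $\frac13$ and $\frac12$. In this paper we settle both problems.

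\subsection{Our contribution}

Our main result answers Question~\ref{q:main} with a constant slightly better than the one previously known for stars.

\begin{theorem}\label{thm:cake}
For every graphical cake and any set of agents, there is a connected allocation with envy ratio at most $3$ and additive envy at most $\frac13$. It can be found in polynomial time.
\end{theorem}

The three-edge star shows that the additive bound is optimal for two agents. It is also optimal for arbitrarily large sets of agents.

\begin{theorem}\label{thm:tight}
For every even $n$, there is a graphical cake with $n$ agents for which every connected allocation has additive envy at least $\frac13$.
\end{theorem}

Next, we turn to the model of Bouveret et al.~\cite{bouveret}, where indivisible goods are the vertices of a graph. No constant envy ratio is possible there, even if one good is disregarded: on a star, all agents but one receive at most one leaf. However, one guarantee holds exactly on all graphs.

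\begin{theorem}\label{thm:goods}
For every connected graph of goods and any set of agents, there is a connected allocation in which no agent can divide any share into two connected parts that she both strictly prefers to her own share.
\end{theorem}

This yields an almost exact description of how well a given graph supports envy-freeness up to one good (EF1). Let $\rho(G)$ be the best factor by which EF1 can be approximated on $G$ for all sets of agents. Let $\Delta^*(G)$ be the least maximum degree of a spanning tree of $G$.

\begin{theorem}\label{thm:ef1}
Every connected graph $G$ with at least two vertices satisfies $\Delta^*(G)-2\le\rho(G)\le\Delta^*(G)$.
\end{theorem}

Our algorithm resembles a procedure used by Bla\v{z}ej et al.~\cite{blazej} to approximate maximin shares on split graphs. In it, bundles compete for goods. A bundle takes its most valuable contested good, and the next choice goes to the bundle that has just lost this good. We apply a similar rule to agents competing for the parts of a partition. A newcomer claims her favorite part, its owner claims her own favorite part, and so on. There is one more agent than there are parts, so some part is eventually claimed twice, and its two claimants divide it.

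The point of this procedure is that the partition is only ever refined. No piece of the graph is left over, and no two pieces are merged. Hence, once an agent has made her choice, later steps cannot create a part that she envies too much. To divide a part, we cut off a pendant piece as soon as it reaches a threshold, as is done in~\cite{bess} for graphical cakes and in~\cite{blazej} for terminal blocks.

\subsection{Related work}

Bei et al.~\cite{bess} showed that each of $n$ agents can be guaranteed a connected piece of a graphical cake worth $\frac1{2n-1}$, and that this is best possible. Igarashi and Zwicker~\cite{iz} studied which shapes admit exactly envy-free connected allocations, and Deligkas et al.~\cite{deligkas} studied the complexity of deciding whether one exists. Maximin shares of graphical cakes are considered in~\cite{ess,ordinal}. For identical utilities, the problem is related to balanced edge partitions of trees, for which Chu et al.~\cite{chu} proved the tight ratio $2$.

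For the interval, approximate envy-freeness has been studied for algorithmic reasons (Arunachaleswaran et al.~\cite{abkr}, Goldberg et al.~\cite{ghs}, Barman and Kulkarni~\cite{bk}). The algorithms of~\cite{abkr,bk} build a partial allocation and then attach the unallocated pieces to neighboring shares. In a tree, a share may border on arbitrarily many such pieces, which is why we avoid partial allocations.

For indivisible goods, Bil\`o et al.~\cite{bilo} characterized the graphs that guarantee connected EF1 allocations to two agents. Igarashi~\cite{igarashi} proved that paths guarantee them to any number of agents. Further results on other graphs are due to Bei et al.~\cite{bils} and Bousquet et al.~\cite{bousquet}. The result closest to Theorem~\ref{thm:goods} is that of Hummel and Igarashi~\cite{hi}, who guarantee half of the pairwise maximin share. Their benchmark concerns the union of an agent's own bundle with a neighboring bundle.

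Passing the turn to the owner of a requested object is also a classical device in house allocation. It appears in the top trading cycles procedure~\cite{ss} and in the mechanism of Abdulkadiro\u{g}lu and S\"onmez~\cite{as}.

\section{Preliminaries}

Let $N=[n]$ be the set of agents and let $G$ be a finite connected graph. We consider two kinds of resource, and in both cases we denote the whole resource by $R$.

In a \emph{graphical cake}, $R$ is obtained by viewing each edge of $G$ as a closed interval and gluing these intervals at the vertices. A \emph{bundle} is a connected union of finitely many closed subintervals of edges. The utility function $u_i$ of agent $i$ is a probability measure on $R$ in which single points have value $0$. As in~\cite{bess,ys}, different shares may have finitely many common points. Accordingly, two bundles \emph{overlap} if their intersection is infinite.

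In a \emph{graph of goods}, $R=V(G)$. A \emph{bundle} is a set of vertices that is empty or induces a connected subgraph. Each $u_i$ is a nonnegative additive function on subsets of $R$. Two bundles \emph{overlap} if they intersect.

In both models, a \emph{partition} of a bundle $X$ is a tuple of pairwise non-overlapping bundles whose union is $X$. An \emph{allocation} is a partition $(A_1,\ldots,A_n)$ of $R$, where $A_i$ is given to agent $i$. Thus, all allocations in this paper are connected and complete.

A \emph{score} for agent $i$ is a real function $s_i$ on bundles with the following two properties.
\begin{itemize}
\item[(S1)] If $X\subseteq Y$, then $s_i(X)\le s_i(Y)$.
\item[(S2)] Every bundle $X$ has a partition $(X',X'')$ with $u_i(X')\ge s_i(X)$ and $u_i(X'')\ge s_i(X)$.
\end{itemize}
By (S2) and additivity,
\begin{equation}\label{eq:half}
s_i(X)\le \tfrac12\,u_i(X).
\end{equation}
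Suppose that agent $i$ partitions $X$ as in (S2), agent $j$ takes the part she prefers, and $i$ takes the other part. We say that $i$ and $j$ divide $X$ by \emph{cut-and-choose}. Agent $i$ then gets at least $s_i(X)$, and by~\eqref{eq:half} agent $j$ gets at least $s_j(X)$.

All our upper bounds follow from the next lemma, which holds in both models.

\begin{lemma}\label{lem:chain}
Let $s_1,\ldots,s_n$ be scores for the agents. There exist an allocation $(A_1,\ldots,A_n)$ and bundles $W_1,\ldots,W_n$ such that for all agents $i$ and $j$:
\begin{itemize}
\item[(i)] $A_i\subseteq W_i$ and $u_i(A_i)\ge s_i(W_i)$;
\item[(ii)] $s_i(A_j)\le s_i(W_i)$;
\item[(iii)] $A_j$ is contained in $W_i$ or does not overlap $W_i$.
\end{itemize}
In particular, $u_i(A_i)\ge s_i(A_j)$ for all $i$ and $j$.
\end{lemma}

\begin{algorithm}[ht]
\begin{tabbing}
10\quad\=\quad\=\quad\=\kill
1\>$A_1:=R$;\quad $W_1:=R$;\\
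2\>{\bf for} $k=2,\ldots,n$ {\bf do}\\
3\>\>$(B_1,\ldots,B_{k-1}):=(A_1,\ldots,A_{k-1})$;\\
4\>\>for each $i\in[k]$, let $f(i)$ be an index $j\in[k-1]$ maximizing $s_i(B_j)$;\\
5\>\>let $i_0:=k$ and $i_{t+1}:=f(i_t)$ for $t\ge0$;\\
6\>\>let $q$ be the least index with $i_{q+1}\in\{i_0,\ldots,i_q\}$;\\
7\>\>let $p$ be the index with $0\le p<q$ and $i_{p+1}=i_{q+1}$;\\
8\>\>$W_{i_t}:=B_{i_{t+1}}$ for all $t\in\{0,\ldots,q\}$;\\
9\>\>$A_{i_t}:=B_{i_{t+1}}$ for all $t\in\{0,\ldots,q\}\setminus\{p,q\}$;\\
10\>\>agents $i_p$ and $i_q$ divide $B_{i_{p+1}}$ by cut-and-choose into $A_{i_p}$ and $A_{i_q}$
\end{tabbing}
\caption{$\mathit{refine}(R,s_1,\ldots,s_n)$}\label{alg}
\end{algorithm}

\begin{proof}
We run Algorithm~\ref{alg}, and we call line~1 round $1$. We show by induction that after round $k$ the tuple $(A_1,\ldots,A_k)$ is a partition of $R$, and (i)--(iii) hold for all $i,j\in[k]$. For $k=1$ this follows from~\eqref{eq:half}. Consider a round $k\ge2$.

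First, we check that the round is well defined. The sequence $i_0,i_1,\ldots$ takes values in $[k]$, so $q$ exists, and the agents $i_0,\ldots,i_q$ are distinct. The function $f$ never takes the value $i_0=k$. Hence $i_{q+1}$ is one of $i_1,\ldots,i_q$, so $p$ exists and is unique.

The agents $i_1,\ldots,i_q$ give up the bundles $B_{i_1},\ldots,B_{i_q}$. Each of these bundles is claimed by exactly one of the agents $i_0,\ldots,i_{q-1}$, and $B_{i_{p+1}}$ is also claimed by $i_q$. Thus, the new tuple $(A_1,\ldots,A_k)$ arises from $(B_1,\ldots,B_{k-1})$ by dividing one bundle in two and reordering. It is therefore a partition of $R$, and
\begin{equation}\label{eq:refine}
\text{every new bundle $A_j$ is contained in some bundle $B_h$.}
\end{equation}

Now fix an agent $i\in[k]$. We consider two cases.

\smallskip\noindent
\emph{Case 1: $i\notin\{i_0,\ldots,i_q\}$.} Neither $A_i$ nor $W_i$ has changed, so (i) still holds. By the induction hypothesis, every $B_h$ satisfies $s_i(B_h)\le s_i(W_i)$, and it is contained in $W_i$ or does not overlap $W_i$. By~\eqref{eq:refine} and (S1), the same is true of every $A_j$.

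\smallskip\noindent
\emph{Case 2: $i\in\{i_0,\ldots,i_q\}$.} Here $W_i=B_{f(i)}$. Agent $i$ receives either all of $W_i$ or her part of it in cut-and-choose. In both cases (i) holds. By the choice of $f(i)$, every $B_h$ satisfies $s_i(B_h)\le s_i(W_i)$. Moreover, $B_h$ equals $W_i$ if $h=f(i)$, and does not overlap $W_i$ otherwise. Again, (ii) and (iii) follow from~\eqref{eq:refine} and (S1).
\end{proof}

\section{Graphical cakes}

In this section we prove Theorems~\ref{thm:cake} and~\ref{thm:tight}. The following fact is a special case of a lemma of Bei et al.~\cite{bess}. We include its proof because we need the construction.

\begin{lemma}\label{lem:third}
Let $X$ be a bundle in a graphical cake whose graph is a tree, and let $u$ be a utility function. Then $X$ has a partition $(X',X'')$ in which both parts are worth at least $\frac13u(X)$.
\end{lemma}

\begin{proof}
Let $y:=u(X)$. The case $y=0$ is trivial, so assume that $y>0$. The bundle $X$ is itself a finite tree, and we root it at any vertex. For a vertex $v$ of $X$, let $X_v$ be the subtree rooted at $v$. Choose $v$ farthest from the root subject to $u(X_v)\ge y/3$. Since a point has value $0$, the vertex $v$ has children, and $u(X_w)<y/3$ for each child $w$. We call the union of $X_w$ and the edge $vw$ a \emph{branch}.

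Suppose that the branch of some child $w$ is worth at least $y/3$. By continuity, there is a point $z$ on the edge $vw$ such that $X_w$ together with the interval from $w$ to $z$ is worth exactly $y/3$. Let $X'$ be this set.

Otherwise, every branch is worth less than $y/3$. Put $z:=v$, and collect branches one at a time until their union $X'$ is worth at least $y/3$. This happens because the union of all branches is $X_v$. The last branch adds less than $y/3$, so $u(X')<2y/3$.

In both cases, $X'$ and $X'':=(X\setminus X')\cup\{z\}$ are bundles that share only the point $z$. Moreover, $y/3\le u(X')\le 2y/3$, and so $u(X'')\ge y/3$.
\end{proof}

For the algorithmic statement we use the standard Robertson--Webb model. An \emph{evaluation query} returns an agent's value for a subinterval of an edge. A \emph{cut query} returns a point that cuts off a prescribed value from such an interval. We restate the main theorem with explicit bounds.

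\begin{thmcake}
For every graphical cake with $m$ edges and any $n$ agents, there is an allocation $(A_1,\ldots,A_n)$ such that for all agents $i$ and $j$,
\[
u_i(A_j)\le 3\,u_i(A_i)\qquad\text{and}\qquad u_i(A_j)\le u_i(A_i)+\tfrac13 .
\]
It can be found in polynomial time with at most $n-1$ cut queries and $n(m+n-1)$ evaluation queries.
\end{thmcake}

\begin{proof}
As in~\cite{bess}, we may assume that $G$ is a tree. Indeed, fix a spanning tree, and for each edge outside it replace one of its ends by a new leaf. This gives a tree with $m$ edges. Gluing the new leaves back identifies only finitely many points. Hence it turns an allocation of the tree into an allocation of $G$ with the same values.

Define $s_i(X):=\frac13u_i(X)$. Property (S1) is clear, and (S2) is Lemma~\ref{lem:third}. Let $A_1,\ldots,A_n$ and $W_1,\ldots,W_n$ be given by Lemma~\ref{lem:chain}. Fix distinct agents $i$ and $j$, and put $y:=u_i(W_i)$. By (i) and (ii),
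\begin{equation}\label{eq:y}
u_i(A_i)\ge \frac y3\qquad\text{and}\qquad u_i(A_j)\le y .
\end{equation}
This proves the first inequality of the theorem. For the second, we use (iii).

\smallskip\noindent
\emph{Case 1: $A_j\subseteq W_i$.} The bundles $A_i$ and $A_j$ both lie in $W_i$ and do not overlap, so $u_i(A_i)+u_i(A_j)\le y$. Hence
\[
u_i(A_j)-u_i(A_i)\le y-2u_i(A_i)\le \frac y3\le\frac13 .
\]

\noindent
\emph{Case 2: $A_j$ does not overlap $W_i$.} Then $u_i(A_j)\le 1-y$. Combining this with~\eqref{eq:y}, we get
\[
u_i(A_j)\le\frac23\,y+\frac13(1-y)=\frac y3+\frac13\le u_i(A_i)+\frac13 .
\]

It remains to count the queries. We maintain a subdivision of the edges into segments such that every current bundle is a union of segments, and we store each agent's value for each segment. Initially the segments are the edges, which takes $nm$ evaluation queries. Lines 3--9 of Algorithm~\ref{alg} use only stored values. In line~10, the construction of Lemma~\ref{lem:third} needs at most one cut query and divides at most one segment in two. One evaluation query per agent then determines the values of both new segments. The loop has $n-1$ rounds, and each takes time polynomial in $n$ and $m$.
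\end{proof}

For the lower bound we join several copies of the three-edge star.

\begin{thmtight}
For every even $n$, there is a graphical cake with $n$ agents such that in every allocation some agents $i$ and $j$ satisfy $u_i(A_i)\le\frac13$ and $u_i(A_j)\ge\frac23$.
\end{thmtight}

\begin{proof}
Let $n=2r$. Take disjoint stars $T_1,\ldots,T_r$ with three edges each. Join the center $c_t$ of each $T_t$ to one common new vertex by an edge $e_t$. For each $t$ there are two agents of \emph{type} $t$. They value each edge of $T_t$ at $\frac13$, spread uniformly, and everything else at $0$.

Consider any allocation. The edges $e_t$ must be covered, so some bundle is contained in none of the stars. Hence at most $2r-1$ nonempty bundles are contained in stars, and some star $T_t$ contains at most one of them. A bundle that meets $T_t$ but is not contained in it includes a subinterval of $e_t$ of positive length ending at $c_t$. Two such bundles would overlap. Consequently, at most two bundles meet $T_t$.

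A bundle worth more than $\frac13$ to type $t$ meets the interiors of two edges of $T_t$. Being connected, it contains a subinterval of positive length ending at $c_t$ in each of these two edges. Since $T_t$ has only three edges, two such bundles would overlap. It follows that, for type $t$, one bundle is worth at least $\frac23$ and every other bundle is worth at most $\frac13$. At least one of the two agents of type $t$ does not own the former bundle.
\end{proof}

\section{Graphs of indivisible goods}

For a bundle $X$ in a graph of goods, let
\[
\mms^{(2)}(X,u):=\max\,\min\{u(X'),u(X'')\},
\]
where the maximum is over all partitions $(X',X'')$ of $X$ into two bundles. This is the maximin share of $X$ for two agents. In this notation, Theorem~\ref{thm:goods} reads as follows.

\begin{thmgoods}
For every connected graph of goods and any set of agents, there is an allocation with $u_i(A_i)\ge\mms^{(2)}(A_j,u_i)$ for all agents $i$ and $j$.
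\end{thmgoods}

\begin{proof}
By Lemma~\ref{lem:chain}, it suffices to check that $s_i(X):=\mms^{(2)}(X,u_i)$ is a score. Property (S2) holds by definition.

For (S1) we use the standard extension of a packing to a partition (see~\cite{blazej}). Let $X\subseteq Y$ be bundles. We may assume that $X\neq\emptyset$. Start with a partition $(X',X'')$ of $X$ that attains $s_i(X)$. Since $Y$ is connected, as long as $X'\cup X''\neq Y$, some vertex of $Y\setminus(X'\cup X'')$ has a neighbor in one of the two parts. We add the vertex to that part. Both parts remain bundles and their values do not decrease. We end with a partition of $Y$, so $s_i(Y)\ge s_i(X)$.
\end{proof}

For $c\ge1$, we call an allocation \emph{$c$-EF1} if for all agents $i$ and $j$ with $A_j\neq\emptyset$ there is a good $v\in A_j$ such that
\[
u_i(A_j\setminus\{v\})\le c\cdot u_i(A_i).
\]
The set $A_j\setminus\{v\}$ is not required to be connected. Formally, $\rho(G)$ is the infimum of all $c\ge1$ such that $G$ has a $c$-EF1 allocation for every number of agents and all utility functions.

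\begin{thmef}
Every connected graph $G$ with at least two vertices satisfies $\Delta^*(G)-2\le\rho(G)\le\Delta^*(G)$.
\end{thmef}

\begin{proof}
Put $d:=\Delta^*(G)$, and let $T$ be a spanning tree of $G$ with maximum degree $d$. We apply Theorem~\ref{thm:goods} to the graph of goods $T$. The resulting allocation is also an allocation of $G$, and we show that it is $d$-EF1.

Fix agents $i$ and $j$. We may assume that $y:=u_i(A_j)$ is positive. Root the tree $T[A_j]$, and let $v$ be a vertex farthest from the root whose subtree is worth more than $y/2$ to agent $i$. Then every component of $T[A_j]-v$ is worth at most $y/2$, and there are at most $d$ components. If there are none, then $A_j=\{v\}$ and we are done. Otherwise, let $C$ be the vertex set of a most valuable component. Both $C$ and $A_j\setminus C$ are bundles of $T$, and $u_i(A_j\setminus C)\ge y/2\ge u_i(C)$. Therefore
\[
u_i(A_i)\ge\mms^{(2)}(A_j,u_i)\ge u_i(C)\ge\frac1d\,u_i(A_j\setminus\{v\}).
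\]
This proves that $\rho(G)\le d$.

The lower bound is trivial for $d\le3$, so let $d\ge4$. We use the following theorem of Win~\cite{win}.

\smallskip\noindent
\emph{Let $k\ge3$ and let $G$ be a connected graph. If $G-S$ has at most $(k-2)|S|+2$ components for every $S\subseteq V(G)$, then $G$ has a spanning tree with maximum degree at most $k$.}

\smallskip\noindent
Our graph has no such tree for $k=d-1$. Hence there is a set $S$ such that $G-S$ has at least $(d-3)|S|+3$ components. Since $G$ is connected, $S$ is nonempty.

Take $|S|+1$ agents with the same utility function. It gives value $1$ to each vertex of $S$ and to one vertex in each component of $G-S$, and value $0$ to all other vertices. The total value is at least $(d-2)|S|+3$.

In any allocation, some agent $i$ receives no vertex of $S$. Her bundle lies within one component of $G-S$, so it is worth at most $1$. The other $|S|$ bundles are together worth at least $(d-2)|S|+2$. Since all values are integers, one of these bundles is worth at least $d-1$. After any one good is removed, it is still worth at least $d-2$. Thus, no allocation is $c$-EF1 for any $c<d-2$.
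\end{proof}

\section{Final remarks and open problems}

The bound on the envy ratio in Theorem~\ref{thm:cake} does not need additivity. It suffices that the utilities are monotone and subadditive, vanish on points, and change continuously as a knife moves along an edge. Indeed, in Lemma~\ref{lem:third} subadditivity gives both $u(X')\le 2y/3$ and $u(X'')\ge y-u(X')$. In cut-and-choose, it still gives the chooser at least half of the value of the divided bundle.

Theorems~\ref{thm:cake} and~\ref{thm:tight} show that $\frac13$ is the best bound on the additive envy that holds for all instances. For the envy ratio we have proved that a constant bound exists, but we have not determined the best constant. It lies between $2$ and $3$.

The analysis of our algorithm cannot be improved. Consider six identical agents and a star with $13$ equally valuable edges, always rooted at its center. The algorithm divides $13$ edges into $5+8$, then $8$ into $3+5$, then each $5$ into $2+3$, and finally one $3$ into $1+2$. A bundle with three edges remains, so the envy ratio is $3$.

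\begin{question}
Does every graphical cake, with any set of agents, have a connected allocation with envy ratio at most $2$?
\end{question}

We do not know the answer even for stars. It would also be interesting to find the optimal additive envy for each odd number of agents, and to close the gap of $2$ in Theorem~\ref{thm:ef1}.

\end{document}
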